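\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amscd,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\KK}{{\rm KK}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\wT}{\widetilde{T}}

\title{Fourier duality between Milnor fibres\\ of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

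\begin{document}
\maketitle

\begin{abstract}
The crossed product functor of equivariant Kasparov theory acts on the orbits of a finite abelian group as the equivariant Saito duality. We prove that, up to a shift by the number of variables, it carries the (reduced) Milnor fibre of an invertible polynomial to that of the Berglund--H\"ubsch transpose. The critical locus may have any dimension, and the polynomial may involve the complex conjugates of the variables. The equivalence is given by an explicit Poincar\'e bundle. It follows that dual Landau--Ginzburg orbifolds have isomorphic integral K-groups, also in the presence of discrete torsion.
\end{abstract}

\section*{Introduction}

K.~Saito \cite{Saito} described a duality between the monodromy zeta functions of certain quasihomogeneous singularities. Ebeling and Gusein-Zade \cite{EG} extended it to an isomorphism $D_G$ between the Burnside rings of a finite abelian group $G$ and of its character group $G^*$, considered as abelian groups. They proposed to view $D_G$ as a Fourier transformation. Let $f$ be an invertible polynomial in $n$ variables with symmetry group $G$, and let $\wf$ be its Berglund--H\"ubsch transpose \cite{BH1}. Their theorem is the identity
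\begin{equation}\label{EGidentity}
\widetilde{\zeta}_{\wf}^{\,G^*}=(-1)^nD_G\,\widetilde{\zeta}_f^{\,G}
\end{equation}
between the reduced equivariant Euler characteristics of the Milnor fibres $V_f$ and $V_{\wf}$. It is proved by computing both sides. This leaves the question whether there is an actual Fourier transformation which takes one Milnor fibre to the other.

Several refinements of (\ref{EGidentity}) are known. For isolated singularities, the state spaces and the orbifold E-functions of the dual pairs of Berglund and Henningson \cite{BH2} were compared in \cite{Krawitz} and \cite{EGT}. Gammage \cite{Gammage} proved a form of homological mirror symmetry for their Milnor fibres. Harder and Lee \cite{HL} proved the duality of the orbifold irregular Hodge numbers, also for non-isolated singularities. Hodge numbers, like Euler characteristics, do not see torsion. At the integral level one expects mirror partners to have isomorphic complex K-groups, see \cite{Treumann}.

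Here we construct the Fourier transformation. The pair $(\CC^n,V_f)$ defines an object $\cM_f$ of the equivariant Kasparov category $\KK^G$. The crossed product with $G$ is an equivalence $\KK^G\to\KK^{G^*}$ \cite{BS}, and on orbits it is the Saito duality. We prove (Theorem~\ref{main}) that
$$
\cM_f\rtimes G\ \cong\ C_0(\RR^n)\otimes\cM_{\wf}\qquad\mbox{in }\KK^{G^*}.
$$
Since this is an isomorphism of objects, it can be tested against any $G$-algebra. Orbits give the duality of the integral K-groups of all Berglund--Henningson pairs, and matrix algebras give its version with discrete torsion. For non-isolated singularities these groups may contain any finite abelian group. The theorem also holds for the real polynomial maps in $x$ and $\overline{x}$ studied by Oka \cite{Oka}. It is a topological statement: we do not compare Hodge filtrations, Seifert forms or Fukaya categories, and we consider diagonal symmetries only.

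The proof cuts a model of $(\CC^n,V_f)$ and the Alexander dual of $(\CC^n,V_{\wf})$ into $2^n$ pieces each. Corresponding pieces are dual tori in the orbifold sense, and a single line bundle restricts to all their Poincar\'e bundles. The pieces for which the tori are finite sets account for (\ref{EGidentity}). Descriptions of affine hypersurfaces by diagrams of compact abelian groups go back to \cite{RSTZ}. Treumann \cite{Treumann} used a Poincar\'e bundle to compare the K-groups of dual smooth torus fibrations, and raised the problem of treating such diagrams, where the dimension of the tori jumps.

\section{Invertible polynomials and their symmetries}

We write $\ee(a)=\exp(2\pi\sqrt{-1}\,a)$ and $I_0=\{1,\ldots,n\}$. The closed unit disc in $\CC$ is denoted by $\DD$ and its boundary by $\TT$. For $I\subset I_0$, the part of a vector $v$ with indices in $I$ is denoted by $v_I$.

Let $E^+$ and $E^-$ be $n\times n$ matrices with non-negative integer entries. Put $E=E^+-E^-$ and $R=E^++E^-$.

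\begin{definition}
The function
$$
f(x)=\sum_{i=1}^ny_i(x),\qquad y_i(x)=\prod_{j=1}^nx_j^{E^+_{ij}}\,\overline{x}_j^{\,E^-_{ij}},
$$
is an {\em invertible polynomial} if $\det E\ne0$ and $\det R\ne0$. Its {\em Milnor fibre} is $V_f=f^{-1}(1)\subset\CC^n$. Its {\em transpose} is
$$
\wf(u)=\sum_{j=1}^n\widetilde{y}_j(u),\qquad
\widetilde{y}_j(u)=\prod_{i=1}^nu_i^{E^+_{ij}}\,\overline{u}_i^{\,E^-_{ij}}.
$$
\end{definition}

For $E^-=0$ these are the polynomials of \cite{EG}. In general they are the simplicial mixed polynomials of \cite{Oka} with $n$ monomials. We do not require the weights to be positive.

We use polar coordinates $x_j=|x_j|\ee(\alpha_j)$ and $u_i=|u_i|\ee(\beta_i)$, where $\alpha$ is a column and $\beta$ is a row. Then
$$
y_i=\ee((E\alpha)_i)\prod_j|x_j|^{R_{ij}},\qquad
\widetilde{y}_j=\ee((\beta E)_j)\prod_i|u_i|^{R_{ij}}.
$$
Hence the homomorphism $y=(y_1,\ldots,y_n):(\CC^*)^n\to(\CC^*)^n$ is a finite covering, and it restricts to an automorphism of $\RR_{>0}^n$. Its kernel is the {\em symmetry group} of $f$. The symmetry groups of $f$ and $\wf$ are
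$$
G=\{\ee(\delta):E\delta\in\ZZ^n\},\qquad
G^*=\{\ee(\varepsilon):\varepsilon E\in\ZZ^n\}.
$$
The map $\ee(\varepsilon)\mapsto\gamma=\varepsilon E$ identifies $G^*$ with $\ZZ^n/\ZZ^nE$. This is the character group of $G$ (\cite{BH2}, \cite{EG}), the pairing being
$$
\langle\gamma,g\rangle=\ee(\varepsilon E\delta)=g^\gamma=\prod_jg_j^{\gamma_j},\qquad g=\ee(\delta).
$$
The {\em dual} $\wH\subset G^*$ of a subgroup $H\subset G$ is its annihilator. The equivariant Saito duality is given by $D_G[G/H]=[G^*/\wH]$.

\section{Saito duality in Kasparov theory}

Let $G$ be a finite abelian group and let $\KK^G$ be the Kasparov category of separable $G$-$C^*$-algebras \cite{Kasparov}. It is a tensor triangulated category \cite{MN}. We write $K^H_*(\cA)=\KK^H_*(\CC,\cA)$ for $H\subset G$. All gradings are taken modulo $2$.

For a locally compact $G$-space $X$, the group acts on $C_0(X)$ by $(ga)(x)=a(gx)$. We put
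$$
K_H^*(X)=K^H_*(C_0(X)),\qquad K^H_*(X)=\KK^H_*(C_0(X),\CC).
$$
Thus K-theory has compact supports and K-homology is locally finite. The crossed product $\cA\rtimes G$ consists of the sums $\sum a_gU_g$, with $U_gaU_g^{-1}=ga$. The group $G^*$ acts on it by $\gamma(aU_g)=\langle\gamma,g\rangle aU_g$.

We use the following known facts.
\begin{enumerate}
\item[(A)] (\cite{BS}) The functor $\cA\mapsto\cA\rtimes G$ is an equivalence of triangulated categories $\KK^G\to\KK^{G^*}$.
\item[(B)] (\cite{DA}) Induction from a subgroup is both left and right adjoint to restriction. In particular $K_*^H(\cA)=\KK^G_*(C(G/H),\cA)$. The objects of the localizing subcategory generated by the algebras $C(G/H)$ are called {\em cell algebras}. A morphism of cell algebras is invertible if it induces isomorphisms on $K_*^H$ for all $H\subset G$.
\item[(C)] For a finite pointed $G$-CW complex $S$, let $C_0(S)$ be the algebra of functions vanishing at the base point. It is a cell algebra. This construction takes smash products to tensor products. By Bott periodicity \cite{Kasparov} it takes the sphere of a unitary representation $W$ to an object isomorphic to $\CC$. Therefore complexes which are $W$-dual in the sense of Spanier and Whitehead \cite[Chapter III]{LMS} give dual objects of $\KK^G$.
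\end{enumerate}

\begin{proposition}\label{orbits}
Let $H\subset G$ be a subgroup.

{\rm 1)} One has $C(G/H)\rtimes G\cong C(G^*/\wH)$ in $\KK^{G^*}$. In particular the crossed product takes cell algebras to cell algebras.

{\rm 2)} For a $G$-algebra $\cA$, restricting modules to $\cA\rtimes H$ and taking $\wH$-invariants defines an isomorphism
$$
K_*^{\wH}(\cA\rtimes G)\longrightarrow K_*(\cA\rtimes H)=K_*^H(\cA).
$$
\end{proposition}

\begin{proof}
The characteristic function of the base point of $G/H$ is a full $G^*$-invariant projection in $C(G/H)\rtimes G$. The corresponding corner is the group algebra of $H$, that is, the algebra of functions on $H^*=G^*/\wH$. This proves 1).

As a right $(\cA\rtimes H)$-module, $\cA\rtimes G$ is a sum of copies of $\cA\rtimes H$ indexed by $G/H$. The group algebra of $\wH$ is spanned by the projections onto these copies. Thus $(\cA\rtimes G)\rtimes\wH$ is the full matrix algebra of size $|G/H|$ over $\cA\rtimes H$. The map in 2) is the resulting Morita equivalence.
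\end{proof}

\begin{definition}
Let $S_f$ be a finite pointed $G$-CW complex which is equivariantly homotopy equivalent to the mapping cone of $V_f\hookrightarrow\CC^n$. The {\em Milnor object} of $f$ is $\cM_f=C_0(S_f)\in\KK^G$.
\end{definition}

Such a complex exists by Proposition~\ref{homotopy} below. The group $K_*^H(\cM_f)$ is the equivariant K-group $K_H^*(\CC^n,V_f)$ of the pair, taken without conditions on the supports.

\section{Two models of the Milnor fibre}

Put
\begin{eqnarray*}
Z_f&=&\{x\in\DD^n:\ y_i(x)=1\mbox{ for some }i\},\\
Y_f&=&\{x\in\CC^n:\ y_i(x)\in[0,\infty)\mbox{ for all }i\}.
\end{eqnarray*}
For a set $B\subset I_0$ of monomials, let
$$
I=I(B)=\{j:R_{ij}>0\mbox{ for some }i\in B\}
$$
be the set of variables occurring in them, and let $J=J(B)=I_0\setminus I$. Put
$$
T_B=\{x\in\TT^I:y_i(x)=1\mbox{ for }i\in B\},\quad
\wT_B=\{u\in\TT^{I_0\setminus B}:\widetilde{y}_j(u)=1\mbox{ for }j\in J\}.
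$$
The second definition makes sense because, for $j\in J$, the monomial $\widetilde{y}_j$ contains no variable $u_i$ with $i\in B$. The groups $G$ and $G^*$ act on the compact abelian groups $T_B$ and $\wT_B$ by translations.

\begin{proposition}\label{homotopy}
The spaces $V_f$, $Z_f$ and $\CC^n\setminus Y_f$ are $G$-homotopy equivalent.
\end{proposition}

\begin{proof}
Since $y$ is a covering, there is a continuous homomorphism $\lambda:\CC\to(\CC^*)^n$ with $y_i(\lambda(s))=e^s$ for all $i$. The map $(s,x)\mapsto\lambda(s)x$ identifies $\{|\operatorname{Im}s|<\pi/2\}\times V_f$ with $\{\re f>0\}$. Consider
$$
N=\Big\{(c,x)\in\RR_{>0}^n\times\CC^n:\ \sum_ic_i\re y_i(x)>0\Big\}.
$$
Since $y$ is an automorphism of $\RR_{>0}^n$, rescaling $x$ identifies $N$ with the product $\RR^n_{>0}\times\{\re f>0\}$.

On the other hand, $N$ projects onto $U=\bigcup_i\{\re y_i>0\}$ with convex fibres. With $p_i=\max(\re y_i,0)$, the formula
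$$
c_i=p_i+\frac{\sum_kp_k^2}{1+\sum_k|y_k|}
$$
gives an equivariant section of this projection. Hence $V_f\simeq N\simeq U$ equivariantly.

Let $\Sigma$ be either the right half plane or $\CC\setminus(-\infty,0]$, and let $B\ne\emptyset$. The rows of $E$ are linearly independent, and so are those of $R$. Therefore the homomorphism $y_B:(\CC^*)^I\to(\CC^*)^B$ is surjective, and its kernel is the product of $T_B$ and a vector group. It has a continuous section over $\Sigma^B$ sending $1$ to $1$. This gives an equivariant homeomorphism
$$
\{x\in\CC^n:y_i(x)\in\Sigma\mbox{ for }i\in B\}\cong\Sigma^B\times\ker y_B\times\CC^J.
$$
This space has an equivariant deformation retraction onto
$$
T_B\times\DD^J=\{x\in\DD^n:y_i(x)=1\mbox{ for }i\in B\}.
$$
These subsets are compact and semialgebraic, so they are subcomplexes in a finite equivariant triangulation of $Z_f$. Now apply the gluing lemma to the fixed point set of each subgroup. It shows that $Z_f\hookrightarrow\bigcup_i\{y_i\in\Sigma\}$ is a $G$-homotopy equivalence. For the first choice of $\Sigma$ the union is $U$. For the second choice, multiplication by $\lambda(\pi\sqrt{-1})$ maps it onto $\CC^n\setminus Y_f$.
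\end{proof}

We use the first model for $f$ and the second one for $\wf$. Put
$$
X=\{(x,t)\in\DD^n\times[0,\infty)^n:\ t_i(y_i(x)-1)=0\mbox{ for all }i\},\qquad Y=Y_{\wf}.
$$

\begin{proposition}\label{models}
One has $\cM_f\cong C_0(X)$ in $\KK^G$. The objects $\cM_{\wf}$ and $C_0(Y)$ are dual to each other in $\KK^{G^*}$.
\end{proposition}

\begin{proof}
The subspace $Z'=\{\sum t_i=1\}$ of $X$ is the homotopy colimit of the covering of $Z_f$ by the sets $\{y_i=1\}$. So $Z'\to Z_f$ is a $G$-homotopy equivalence. The one-point compactification of $X$ is the mapping cone of $Z'\to\DD^n$. This gives the first statement.

The set $Y$ is the real cone over the compact semialgebraic set $Y\cap S^{2n-1}$. Its one-point compactification is the unreduced suspension of this set. By Proposition~\ref{homotopy}, $S_{\wf}$ is equivalent to the unreduced suspension of $S^{2n-1}\setminus Y$. These two suspensions are $\CC^n$-dual by the equivariant Alexander duality \cite[III.4]{LMS}. Now apply (C).
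\end{proof}

The spaces $X$ and $Y$ are the disjoint unions, over all $B\subset I_0$, of the strata
\begin{equation}\label{strata}
\begin{array}{rcccl}
X_B&=&\{(x,t)\in X:\ t_i>0\Leftrightarrow i\in B\}&=&T_B\times\DD^J\times(0,\infty)^B,\\[3pt]
Y_B&=&\{u\in Y:\ u_i=0\Leftrightarrow i\in B\}&=&\wT_B\times(0,\infty)^{I_0\setminus B}.
\end{array}
\end{equation}
For the last equality, note that $\widetilde{y}_j$ vanishes on $Y_B$ exactly when $j\in I$.

\section{The Poincar\'e bundle}

Let $\cP_0$ be the hermitian line bundle on $\TT^n\times\TT^n$ whose sections are the functions $\varphi(\alpha,\beta)$ on $\RR^n\times\RR^n$ with
\begin{equation}\label{periodic}
\varphi(\alpha+\delta,\beta+\varepsilon)=\ee(-\varepsilon E\alpha)\,\varphi(\alpha,\beta)
\qquad\mbox{for }\delta,\varepsilon\in\ZZ^n.
\end{equation}
It carries the unitary connection $\nabla=d+2\pi\sqrt{-1}\,\beta E\,d\alpha$. Elements $g=\ee(\delta)\in G$ and $\gamma=\ee(\varepsilon)\in G^*$ act on sections by
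\begin{equation}\label{actions}
(g\varphi)(\alpha,\beta)=\varphi(\alpha+\delta,\beta),\qquad
(\gamma\varphi)(\alpha,\beta)=\ee(\varepsilon E\alpha)\,\varphi(\alpha,\beta+\varepsilon).
\end{equation}
Direct substitution shows that these operators are well defined, preserve $\nabla$, and satisfy
\begin{equation}\label{heisenberg}
g\gamma=\langle\gamma,g\rangle\,\gamma g.
\end{equation}

Consider the proper invariant map
$$
\rho:X\times Y\to[0,\infty)^n,\qquad\rho_i(x,t,u)=t_i+|u_i|,
$$
and the open set $\Omega=\rho^{-1}((0,\infty)^n)$. By (\ref{strata}),
\begin{equation}\label{triangular}
\Omega=\bigcup_{B\subset C}X_C\times Y_B.
\end{equation}
The arguments $\alpha$ and $\beta$ are not defined everywhere on $\Omega$. So let
$$
\widehat{\Omega}\subset\Omega\times\TT^n\times\TT^n
$$
be the set of points of $\Omega$ together with a choice of $\ee(\alpha)$ and $\ee(\beta)$ such that $x_j=|x_j|\ee(\alpha_j)$ and $u_i=|u_i|\ee(\beta_i)$. The projection $\widehat{\Omega}\to\Omega$ is proper and surjective. Its fibres are tori of varying dimension.

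\begin{proposition}\label{descent}
The restriction of $\cP_0$ to each fibre of $\widehat{\Omega}\to\Omega$ has a non-zero parallel section. The lines of parallel sections form a line bundle $\cP$ on $\Omega$. The groups $G$ and $G^*$ act on it and satisfy {\rm (\ref{heisenberg})}.
\end{proposition}

\begin{proof}
Fix a point of $\Omega$, and let $A=\{j:x_j=0\}$ and $B=\{i:u_i=0\}$ at this point. Choose a neighbourhood on which $x_j\ne0$ for $j\notin A$, $u_i\ne0$ for $i\notin B$, and $t_i>0$ for $i\in B$. On it $y_i(x)=1$ for $i\in B$. This has two consequences: $(E\alpha)_i\in\ZZ$ for $i\in B$, and $R_{ij}=E_{ij}=0$ for $i\in B$, $j\in A$.

By the second one, the monomials $\widetilde{y}_j$ with $j\in A$ do not vanish on the neighbourhood. By the definition of $Y$ they are positive there. Shrink the neighbourhood and choose continuous real arguments $\beta_i$ on it for $i\notin B$. For $j\in A$ the number
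$$
m_j=(\beta E)_j=\sum_{i\notin B}\beta_iE_{ij}
$$
is then an integer, and we may assume it to be constant. Put
$$
\varphi=\ee\Big(-\sum_{j\in A}m_j\alpha_j\Big),
$$
using the chosen $\beta_i$ for $i\notin B$ and arbitrary real lifts of all other arguments.

This is compatible with (\ref{periodic}), because $m_j\in\ZZ$ for $j\in A$ and $(E\alpha)_i\in\ZZ$ for $i\in B$. So $\varphi$ is a unit section of $\cP_0$ over the preimage of the neighbourhood in $\widehat{\Omega}$. Along the fibres only arguments $\alpha_j$ with $j\in A$ and $\beta_i$ with $i\in B$ can vary, and $\nabla\varphi$ vanishes in these directions.

The quotient of two such local sections is continuous and constant along the fibres. It therefore descends to a continuous function on an open subset of $\Omega$. These functions are the transition functions of $\cP$. The actions (\ref{actions}) descend because they preserve $\nabla$.
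\end{proof}

Let $H\subset G$. By (\ref{heisenberg}), $\cP$ is an $(H\times\wH)$-equivariant line bundle. In general, let $X'$ be an $H$-space, $Y'$ an $\wH$-space, and $\xi\in K^*_{H\times\wH}(X'\times Y')$. The slant product with $\xi$ takes values in $K^*_{H\times\wH}(X')=K_H^*(X')\otimes R(\wH)$. Taking $\wH$-invariants, we get a homomorphism
$$
F_\xi:K_*^{\wH}(Y')\to K^*_H(X'),\qquad F_\xi(z)=(\xi/z)^{\wH}.
$$

Let $\cP_B$ be the restriction of $\cP$ to $T_B\times\wT_B\subset X_B\times Y_B$. Here we set $x_J=0$, and we set all the coordinates in $(0,\infty)$ of (\ref{strata}) equal to $1$.

\begin{lemma}\label{tori}
The map $F_{\cP_B}:K_*^{\wH}(\wT_B)\to K_H^*(T_B)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\ZZ^I$ be the lattice spanned by the rows of $E$ with indices in $B$, and let $\Lambda_\RR$ be its real span. Then $T_B$ is the character group of $\ZZ^I/\Lambda$. The substitution $v=\beta E$ identifies $\wT_B$ with the quotient of
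$$
Q=(\RR^I/\Lambda_\RR)\times\ZZ^J
$$
by the translation action of $\ZZ^nE/\Lambda$. This action is free, since $\ZZ^nE\cap\Lambda_\RR=\Lambda$.

Over a point of $T_B\times\wT_B$, a parallel section does not depend on $\beta_B$ and is determined by its value at $\alpha_J=0$. So sections of $\cP_B$ are functions $\varphi(k,v)$ on $T_B\times Q$. For $g\in G$ and $\gamma\in\ZZ^n$, the formulas (\ref{actions}) become
\begin{equation}\label{restricted}
(g\varphi)(k,v)=g_J^{-v_J}\varphi(g_Ik,v),\qquad
(\gamma\varphi)(k,v)=k^{\gamma_I}\varphi(k,v+\gamma).
\end{equation}
Condition (\ref{periodic}) says that $\varphi$ is invariant under $\ZZ^nE$.

Let $L\subset\ZZ^n$ be the preimage of $\wH$, and put
$$
M=(L\cap\ZZ^I)/\Lambda,\qquad\Pi=\ZZ^n/(L+\ZZ^I).
$$
Then $M\otimes\RR=\RR^I/\Lambda_\RR$. Let $M^*$ be the compact character group of $M$. We describe both sides in terms of $M$ and $\Pi$.

The quotient orbifold $[\wT_B/\wH]$ is $[Q/(L/\Lambda)]$. Its connected components are indexed by the class $a\in\Pi$ of $v_J$. Each of them is isomorphic to $[(M\otimes\RR)/M]$. Equivariant K-homology and the map $F$ depend only on the quotient orbifold. Hence
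$$
K_*^{\wH}(\wT_B)=\bigoplus_{a\in\Pi}K_*^M(M\otimes\RR).
$$

The subgroup $H'=\{g\in H:g_I=1\}$ acts trivially on $T_B$, and its character group is $\Pi$. The group $H/H'$ acts freely on $T_B$ with quotient $M^*$. Choose a representative in $\ZZ^J$ for each $a\in\Pi$. The character $g\mapsto g_J^{-a}$ of $H$ extends the character $-a$ of $H'$. Decomposing under $H'$ and untwisting by these characters, we get
$$
K_H^*(T_B)=\bigoplus_{a\in\Pi}K^*(M^*).
$$

By the first formula in (\ref{restricted}), $F_{\cP_B}$ maps the summand with index $a$ to the summand with the same index. By the second one, on this summand it is the transformation defined by the trivial line bundle on $M^*\times(M\otimes\RR)$, where $m\in M$ acts over $k\in M^*$ with the factor $k^m$.

Write $M=M_0\oplus\ZZ^r$ with $M_0$ finite. Then
$$
K_*^M(M\otimes\RR)=R(M_0)\otimes K_*(\RR^r/\ZZ^r),\qquad M^*=M_0^*\times\TT^r.
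$$
Over the component $\{\chi\}\times\TT^r$ the group $M_0$ acts on the bundle by $\chi$. Taking invariants therefore selects exactly the summand $\chi^{-1}$ of $R(M_0)$.

What remains is the slant product $K_*(\RR^r/\ZZ^r)\to K^*(\TT^r)$ with the classical Poincar\'e bundle. For $r=1$ this bundle has degree $\pm1$. So the class of a point goes to $1$, and the fundamental class goes to a generator of $K^1(\TT)$. For arbitrary $r$ the map is an isomorphism by the K\"unneth formula (cf.\ \cite{Treumann}).
\end{proof}

\section{Milnor fibres of dual invertible polynomials}

\begin{theorem}\label{main}
Let $f$ be an invertible polynomial in $n$ variables with symmetry group $G$, and let $\wf$ be its transpose. The bundle $\cP$ defines an isomorphism
$$
\Phi:\ C_0(\RR^n)\otimes\cM_{\wf}\ \longrightarrow\ \cM_f\rtimes G
$$
in the category $\KK^{G^*}$.
\end{theorem}

\begin{proof}
We first define $\Phi$. Consider the continuous sections of $\cP$ which vanish at infinity on $\Omega$. They form a Hilbert module over $C_0(\Omega)\rtimes G$, with
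$$
\varphi\cdot aU_g=g^{-1}(\varphi a),\qquad
(\varphi,\psi)=\sum_{g\in G}\overline{\varphi}\,(g\psi)\,U_g.
$$
By (\ref{heisenberg}) one has $\gamma(\varphi\cdot U_g)=\langle\gamma,g\rangle(\gamma\varphi)\cdot U_g$ and $(\gamma\varphi,\gamma\psi)=\gamma(\varphi,\psi)$. Thus the module is $G^*$-equivariant, where $G^*$ acts both on $\Omega$ and on the elements $U_g$.

The compact operators on this module are the multiplications by $G$-invariant functions in $C_0(\Omega)$. The map $\rho:\Omega\to(0,\infty)^n\cong\RR^n$ is proper and invariant, so it makes $C_0(\RR^n)$ act by compact operators. Finally, $C_0(\Omega)\rtimes G$ is an ideal in $C_0(Y)\otimes(C_0(X)\rtimes G)$. With the zero operator we obtain a class
$$
\kappa\in\KK^{G^*}\big(C_0(\RR^n),\ C_0(Y)\otimes(C_0(X)\rtimes G)\big).
$$
Let $\Phi$ be the morphism which corresponds to $\kappa$ under Proposition~\ref{models}.

The source and the target of $\Phi$ are cell algebras, by (C) and Proposition~\ref{orbits}. By (B), it is enough to show that $\Phi$ induces an isomorphism on $K_*^{\wH}$ for every $H\subset G$. Under the duality $K_*^{\wH}(\cM_{\wf})=K_*^{\wH}(Y)$, the induced map is the slant product with $\kappa$.

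We compose it with the isomorphism of Proposition~\ref{orbits}, 2). Restriction of modules to $C_0(X)\rtimes H$ is a Kasparov product in the second tensor factor, so it commutes with the slant product. It turns $\kappa$ into the class
$$
\xi=[\cP]\cdot\rho^*b\in K^n_{H\times\wH}(\Omega),
$$
extended by zero to $X\times Y$. Here $b$ is a generator of $K^n((0,\infty)^n)$. Thus we have to prove that
$$
F_\xi:K_*^{\wH}(Y)\to K_H^{*+n}(X)
$$
is an isomorphism. From now on we omit the groups from the notation.

List the subsets of $I_0$ as $B_1,\ldots,B_{2^n}$ in order of non-increasing cardinality, and put
$$
X_k=\bigcup_{l\le k}X_{B_l},\qquad Y_k=\bigcup_{l\le k}Y_{B_l}.
$$
Then $X_k$ is open in $X$ and $Y_k$ is closed in $Y$. The set $\Omega_k=\Omega\cap(X\times Y_k)$ is closed in $\Omega$. By (\ref{triangular}) it is an open subset of $X_k\times Y_k$. Restricting $\xi$ to $\Omega_k$ and extending by zero, we get a class $\xi_k\in K^n(X_k\times Y_k)$. We show by induction on $k$ that $F_{\xi_k}$ is an isomorphism. For $k=0$ both spaces are empty.

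Let $B=B_k$, and let $\xi_B$ be the restriction of $\xi_k$ to the closed subset $X_B\times Y_B$ of $\Omega_k$. On this subset, $\rho$ is the projection onto the factor
$$
(0,\infty)^B\times(0,\infty)^{I_0\setminus B}
$$
in (\ref{strata}). The compact factor $\DD^J$ is equivariantly contractible. Hence, up to suspension isomorphisms, $F_{\xi_B}$ is the map of Lemma~\ref{tori}. It is therefore an isomorphism.

Consider the long exact sequences
$$
\begin{CD}
K_*(Y_{k-1})@>>>K_*(Y_k)@>>>K_*(Y_B)@>{\partial_Y}>>K_*(Y_{k-1})\\
@VV{F_{\xi_{k-1}}}V @VV{F_{\xi_k}}V @VV{F_{\xi_B}}V @VV{F_{\xi_{k-1}}}V\\
K^*(X_{k-1})@>>>K^*(X_k)@>>>K^*(X_B)@>{\partial_X}>>K^*(X_{k-1}).
\end{CD}
$$
The set $\Omega_k$ does not meet $X_B\times Y_{k-1}$. So the restriction of $\xi_k$ to $X_k\times Y_{k-1}$ is the extension of $\xi_{k-1}$ by zero. Likewise, its restriction to $X_B\times Y_k$ is the extension of $\xi_B$ by zero. This shows that the first two squares commute.

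For the third square, regard $\xi_k$ as a class on the open set
$$
O=(X_k\times Y_k)\setminus(X_B\times Y_{k-1}).
$$
The complement of the open subset $X_{k-1}\times Y_B$ in $O$ is the disjoint union of the closed subsets $X_{k-1}\times Y_{k-1}$ and $X_B\times Y_B$. The class $\xi_k$ restricts to $\xi_{k-1}$ and $\xi_B$ on them. By exactness, the coboundary of this pair of classes vanishes:
$$
(1\times\partial_Y)\,\xi_{k-1}+(\partial_X\times1)\,\xi_B=0\quad\mbox{in }K^{n+1}(X_{k-1}\times Y_B).
$$
Taking the slant product with $z\in K_*(Y_B)$, we obtain
$$
F_{\xi_{k-1}}(\partial_Yz)=\pm\,\partial_XF_{\xi_B}(z),
$$
with a sign depending only on the degrees. By the five lemma, $F_{\xi_k}$ is an isomorphism. The case $k=2^n$ is the required statement.
\end{proof}

\begin{remark}
The identity (\ref{EGidentity}) can be read off from the same strata. Let $\chi^G$ be the equivariant Euler characteristic with compact supports, with values in the Burnside ring. The two models give $\chi^G(X)=-\widetilde{\zeta}_f^{\,G}$ and $\chi^{G^*}(Y)=-\widetilde{\zeta}_{\wf}^{\,G^*}$. For the second equality, apply Alexander duality in each fixed subspace.

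Both $T_B$ and $\wT_B$ have dimension $|I|-|B|$. If it is positive, the strata contribute zero. If it is zero, the proof of Lemma~\ref{tori} with $H=G$ gives $T_B=G/G^I$ and $\wT_B=G^*/\widetilde{G^I}$, where $G^I=\{g:g_I=1\}$. By (\ref{strata}), these two orbits occur with the signs $(-1)^{|B|}$ and $(-1)^{n-|B|}$.
\end{remark}

\section{K-groups of dual orbifolds}

Theorem~\ref{main} and (A) give the following statement.

\begin{corollary}\label{coefficients}
For every separable $G$-$C^*$-algebra $\cA$ there is an isomorphism, natural in $\cA$,
$$
\KK^G_q(\cA,\cM_f)\cong\KK^{G^*}_{q+n}(\cA\rtimes G,\cM_{\wf}).
$$
\end{corollary}

Take $\cA=C(G/H)$ and use Proposition~\ref{orbits}.

\begin{corollary}\label{orbifolds}
For every subgroup $H\subset G$ one has
$$
K^q_H(\CC^n,V_f)\cong K^{q+n}_{\wH}(\CC^n,V_{\wf}).
$$
In particular, if $\det E=\pm1$, then $\widetilde{K}^q(V_f)\cong\widetilde{K}^{q+n}(V_{\wf})$.
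\end{corollary}

A {\em discrete torsion} for $H$ is a class $\omega\in H^2(H,\TT)$. Let $W$ be a projective unitary representation of $H$ with this class. The twisted K-groups are
$$
K^q_{H,\omega}(\CC^n,V_f)=\KK^H_q(\End W,\cM_f).
$$
The {\em radical} of $\omega$ is the subgroup of those elements of $H$ whose operators on $W$ commute with the operators of all elements of $H$.

\begin{corollary}
Let $\omega\in H^2(H,\TT)$ have radical $H_0$. There is a class $\widetilde{\omega}\in H^2(\widetilde{H_0},\TT)$ with radical $\wH$, depending only on $H\subset G$ and $\omega$, such that
$$
K^q_{H,\omega}(\CC^n,V_f)\cong K^{q+n}_{\widetilde{H_0},\widetilde{\omega}}(\CC^n,V_{\wf}).
$$
\end{corollary}

\begin{proof}
Let $\cA$ be the $G$-algebra induced from $\End W$. As in Proposition~\ref{orbits}, $\cA\rtimes G$ is equivariantly Morita equivalent to $(\End W)\rtimes H$, and hence to a twisted group algebra of $H$. The centre of this algebra is spanned by the elements of $H_0$, and $\gamma\in G^*$ multiplies $h\in H$ by $\langle\gamma,h\rangle$. So $G^*$ permutes the simple summands transitively, with stabilizer $\widetilde{H_0}$.

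The algebra is therefore induced from a matrix algebra $\End\widetilde{W}$ with an action of $\widetilde{H_0}$. Let $\widetilde{\omega}$ be the class of $\widetilde{W}$. This action fixes only the scalars and has kernel $\wH$, so the radical of $\widetilde{\omega}$ is $\wH$. Now apply Corollary~\ref{coefficients} and (B).
\end{proof}

\begin{examples}
{\bf 1.} The torsion in Corollary~\ref{orbifolds} can be arbitrarily complicated, even for holomorphic polynomials with positive weights. We adapt a construction of Fern\'andez de Bobadilla \cite{Bobadilla}.

Let $m_1,\ldots,m_l$ be non-constant monomials in $x_1,\ldots,x_k$, and let $U_0\subset\CC^k$ be the complement of their common zero set. For $d$ greater than all their degrees, the polynomial
$$
f(x,w)=\sum_{a=1}^lw_am_a(x)+m_1(x)\,(x_1^d+\ldots+x_k^d)
$$
is invertible and has positive weights. Let $U\simeq V_f$ be the set from the proof of Proposition~\ref{homotopy}. The projection $(x,w)\mapsto x$ maps $U$ to $U_0$ and has the section $w_a=\overline{m_a(x)}$. Thus $U_0$ is a homotopy retract of $V_f$.

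By \cite{BBCG}, every finite simplicial complex has an iterated suspension which is a wedge summand of the suspension of some such $U_0$. Hence every finite abelian group is a direct summand of $K^*(V_f)$ for some $f$.

{\bf 2.} The graded cohomology of $V_f$ does not determine that of $V_{\wf}$, even when $G$ is trivial. For $n\ge2$ let
$$
f_n=x_1+x_1x_2+\ldots+x_1x_n,\qquad
\wf_n=u_1u_2\cdots u_n+u_2+\ldots+u_n.
$$
The set $Y_{f_n}$ is the union of the hyperplane $x_1=0$ and the open piece $(0,\infty)\times[0,\infty)^{n-1}$. The set $Y_{\wf_n}$ is the union of $\CC\times\partial[0,\infty)^{n-1}\cong\RR^n$ and the open piece $[0,\infty)\times(0,\infty)^{n-1}$. The open pieces have no cohomology with compact supports. By Alexander duality, $H^*(\CC^n,V_f)$ is $\ZZ$ in degree $2$ for $f=f_n$, and it is $\ZZ$ in degree $n$ for $f=\wf_n$.

For a sum of polynomials in disjoint variables, the set $Y$ is the product of those of the summands. So for $n\ge4$ the polynomials $\wf_n$ and $\wf_2+\wf_{n-2}$ both have cohomology $\ZZ$ in degree $n$. Their transposes have cohomology $\ZZ$ in degrees $2$ and $4$ respectively. Only the parity of the degree is determined, as in Corollary~\ref{orbifolds}.
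\end{examples}

\end{document}
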